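\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defs}{Definition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qm}{Q_{\min}}

\begin{document}
\title{The Exact Delay Penalty of Sparse Sampling\\ in Asynchronous Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message of $B$ bits is sent at an unknown time to a receiver that may sample only a fraction $\rho$ of the channel outputs. It is known that $\rho=\omega(1/B)$ entails no loss in rate per unit cost or in delay, and that $\rho=o(1/B)$ rules out linear delay. What is the tradeoff in between, and at lower sampling frequencies?

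We show that for every discrete memoryless channel, every rate per unit cost below capacity, and every failure probability $\eps$, the minimum delay is asymptotically
$$n^*+s(\eps)/\rho .$$
Here $n^*$ is the minimum delay under full sampling, and $s(\eps)$ is the smallest expected length, under noise, of a sequential test that misses a transmission with probability at most $\eps$. In particular, $\rho=\omega(1/B)$ is necessary for minimum delay on every channel. At $\rho=\Theta(1/B)$, reliable communication with linear delay is possible exactly when some input rules out an output that noise can produce.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ receiver} that waits for a rare message spends nearly all of its samples on noise. It can save energy by sleeping, but it may then get the message late, or not at all.

This situation can be studied in the model of Chandar, Tchamkerten, and Tse \cite{CTT}. A message of $B$ bits reaches the transmitter at a time $\nu$ that is uniform over $\{1,\ldots,A\}$ and unknown to the receiver. Channel inputs have costs, and the channel outputs noise while the transmitter is idle. For $A=2^{\beta B}$ and subexponential delay, \cite{CTT} gives the capacity per unit cost $\C(\beta)$.

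Tchamkerten, Chandar, and Caire \cite{TCC} restricted the receiver to a fraction $\rho$ of the outputs. They showed that for any constant $\rho>0$, adaptive sampling preserves both $\C(\beta)$ and the minimum delay $n^*=\Theta(B)$. Chandar and Tchamkerten \cite{CT} extended this to $\rho=\omega(1/B)$. They also showed that a receiver with delay $d$ and $\rho d=o(1)$ misses the codeword altogether. These results locate a transition at $\rho=\Theta(1/B)$, but they do not say what is achievable there.

In this paper we determine the tradeoff between rate per unit cost, delay, sampling frequency, and failure probability $\eps$. The minimum delay is
\begin{equation}\label{law}
d^*=\Big(n^*+\frac{s(\eps)}{\rho}\Big)(1+o(1)).
\end{equation}
The term $n^*$ does not depend on $\rho$ or $\eps$. The function $s$ depends only on the channel and is given by a one-dimensional recursion. For fixed $\eps$, formula \eqref{law} holds whenever the total sampling budget $\rho A$ is $\omega(B)$. It thus covers constant, critical, and exponentially small $\rho$, and it does not need $A$ to be exponential.

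As $\eps\to0$, $s(\eps)$ tends to $1/q$, where $q$ is the largest probability with which noise produces an output that a given input cannot produce. If $q>0$, reliable communication requires an extra delay of $1/(q\rho)$, and this suffices. If $q=0$, it requires $\rho d\to\infty$, and we give the exact rate at which the failure probability then decays.

We now review related work. The asynchronous channel goes back to \cite{TCW}, and Polyanskiy \cite{P} studied its finite length behavior under full sampling. Li and Tchamkerten \cite{LT} did so under sparse sampling, for $\rho=\omega(1/n)$ with $n$ the blocklength. When the receiver must locate the codeword exactly and $\rho=O(1/\sqrt n)$, they found a second order term $\Theta(1/\rho)$, with unspecified constants. They also showed that a delay of $n(1+o(1))$ restores the usual dispersion. Under the delay criterion of \cite{TCC}, we obtain the exact coefficient of $1/\rho$.

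Our scheme borrows several ideas. A common preamble and a transmitter that waits for a slot boundary both appear in \cite{TCC}, and the detectors of \cite{CT,LT} abandon a slot as soon as it looks like noise. We replace their cascades of fixed length tests by a sequential test in the sense of Wald \cite{W}, with a choice of experiments in the sense of Chernoff \cite{Ch}. The treatment of such tests by dynamic programming is standard, see \cite{NJ}. Banerjee and Veeravalli \cite{BV} alternate sequential tests with sleep periods to detect a persistent change, and transient changes are considered in \cite{ET}. Malloy and Nowak \cite{MN} showed that the divergence from noise to signal governs the sampling cost of sparse recovery, and the same divergence appears here. Our main new step is a converse that extracts one sequential test from an arbitrary code with an arbitrary adaptive receiver, with no loss in the constant.

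Section~\ref{model} describes the model and defines $n^*$ and $s$. Section~\ref{results} states the results, and Section~\ref{analysis} proves them.

\section{Model and Performance Criterion}\label{model}

The model is that of \cite{TCC}. The channel $Q$ is memoryless, with finite input alphabet $\cX\cup\{\star\}$ and finite output alphabet $\cY$. The idle symbol $\star$ may or may not belong to $\cX$. We write $Q_x=Q(\cdot|x)$, and $\Qm$ for the smallest positive transition probability. We assume that the $Q_x$, $x\in\cX$, are not all equal. Each $x\in\cX$ has a cost $k(x)\in[0,\infty)$.

Each of $M=2^B$ messages has a codeword in $\cX^n$, where $n$ is a design parameter. The cost of a codeword is the sum of the costs of its symbols. Message $m$ arrives at a time $\nu$, uniform over $\{1,\ldots,A\}$ and independent of $m$. Its codeword is sent from a time $\sigma=\sigma(\nu,m)$ with $\nu\le\sigma\le A$. At all other times the input is $\star$.

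The receiver observes the outputs at times $S_1<S_2<\cdots$ in $\{1,\ldots,A+n-1\}$. It chooses each sampling time from its earlier samples and its private randomness. On the same basis it stops, after $\tau$ samples, and declares a message $\hat m$ at time $S_\tau$. We write $\pr_m$ for probabilities given $m$, $\pr_{m,t}$ for probabilities given $m$ and $\nu=t$, and $\pr_\star$ for probabilities when all outputs are noise.

\begin{defs}[Minimum delay]\label{dstar}
A code has rate per unit cost $\R$, sampling frequency $\rho\in(0,1]$, delay $d$, and failure probability $\eps$ if every codeword costs at most $B/\R$ and, for every $m$,
$$\pr_m\big(\hat m=m,\ \ S_\tau-\nu\le d-1,\ \ \tau\le\rho S_\tau\big)\ge1-\eps .$$
The smallest $d$ for which such a code exists is denoted by $d^*=d^*(B,A,\R,\rho,\eps)$.
\end{defs}

We merge the three requirements into one event, as in \cite{LT}. In \cite{TCC,CT} each must hold separately with probability $1-\eps$. The two conventions differ by at most a factor $3$ in $\eps$, so they agree on what is achievable with $\eps\to0$.

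Logarithms written $\log$ are binary. For $\mu\in[0,\infty)^{\cX}$, thought of as a vector of symbol counts, let
$$|\mu|=\sum_x\mu(x),\quad k(\mu)=\sum_x\mu(x)k(x),\quad I(\mu)=|\mu|\,I(X;Y),\quad J(\mu)=\sum_x\mu(x)D(Q_x\|Q_\star),$$
where $X\sim\mu/|\mu|$, $Y$ is the corresponding output, and $I(0)=0$. The function $I$ is continuous, concave, homogeneous, and nonnegative, hence nondecreasing in each coordinate. We call the channel \emph{singular} if $D(Q_x\|Q_\star)=\infty$ for some $x\in\cX$.

\begin{defs}[Full sampling delay]
Let
\begin{equation}\label{nstar}
n^*=\min\{|\mu|:\ k(\mu)\le B/\R,\ \ I(\mu)\ge B,\ \ J(\mu)\ge B+\log A\}.
\end{equation}
For singular channels the constraint on $J$ is omitted. If $A=2^{\beta B}$, then $n^*=\ell B$ for a constant $\ell=\ell(\beta,\R)$.
\end{defs}

Let $\C(\beta)$ be the supremum of the rates $\R$ for which \eqref{nstar} is feasible when $\log A=\beta B$. By scaling,
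$$\C(\beta)=\sup_X\min\Big\{\frac{I(X;Y)}{\ex k(X)},\ \frac{I(X;Y)+D(Y\|Y_\star)}{(1+\beta)\,\ex k(X)}\Big\},\qquad Y_\star\sim Q_\star,$$
which is the capacity per unit cost of \cite[Theorem 1]{CTT}. For a nonsingular channel with an active cost constraint, $n^*$ is the minimum delay that appears in \cite{TCC,CT}. Our proofs do not rely on the coding theorems of these papers.

\begin{defs}[Wake-up test]
A wake-up test proceeds in steps. At each step, based on past answers and private randomness, it either stops or queries a symbol $x\in\cX$. Given the past, the answer has law $Q_\star$ under hypothesis $H_0$ and law $Q_x$ under $H_1$. Let $T\in\{0,1,\ldots,\infty\}$ be the number of queries. Stopping means going back to sleep, so we call $\pr_1(T<\infty)$ the \emph{miss probability}. For $0<\eps\le1$, let
$$s(\eps)=\inf\{\ex_0T:\ \pr_1(T<\infty)\le\eps\}.$$
\end{defs}

Finally, let
$$q=\max_{x\in\cX}Q_\star(\{y:Q_x(y)=0\}),\qquad D_\star=\max_{x\in\cX}\sum_yQ_\star(y)\ln\frac{Q_\star(y)}{Q_x(y)} .$$
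Note that $D_\star<\infty$ if and only if $q=0$. We set $1/q=\infty$ in that case.

\section{Results}\label{results}

Our main result gives the minimum delay at all sampling frequencies.

\begin{thm}[Delay under a sampling constraint]\label{main}
Fix $\bar\beta\ge0$ and $0<\R<\C(\bar\beta)$. Let $A\le2^{\bar\beta B}$ and $\rho\in(0,1]$ depend arbitrarily on $B$, and let $B\to\infty$.
\begin{enumerate}
\item[(a)] If $\eps\in(0,1)$ is fixed and $\rho A/B\to\infty$, then
$$d^*=\Big(n^*+\frac{s(\eps)}{\rho}\Big)(1+o(1)).$$
If in addition $\rho=o(1/\sqrt B)$, then $\rho\,(d^*-n^*)\to s(\eps)$.
\item[(b)] For each $\bar\eps<1$ there are constants $c_0,c>0$ such that, for all large $B$, if $2^{-c_0B}\le\eps\le\bar\eps$ and $\rho A\ge B^6/\eps^2$, then
$$\Big|d^*-n^*-\frac{s(\eps)}{\rho}\Big|\le c\,\sqrt{\frac{\ln(B/\eps)}{B}}\,\Big(n^*+\frac{s(\eps)}{\rho}\Big).$$
\end{enumerate}
\end{thm}

An optimal scheme is easy to describe. Transmissions may start only once every $L\approx s(\eps)/\rho$ time units. At each such time the receiver runs a wake-up test, which costs it about $s(\eps)$ samples on average under noise. The preamble cycles through all of $\cX$, so the receiver can query any symbol by choosing \emph{when} to sample. No feedback is needed.

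Conversely, any receiver must be awake by about $n^*$ time units before its deadline. What it does during the first $d-n^*$ time units after $\nu$ is therefore a wake-up test. Averaged over $\nu$, this test can afford only $\rho(d-n^*)$ samples.

The next result evaluates $s$.

\begin{thm}[The function $s$]\label{sthm}
The function $s$ is convex and strictly decreasing, with $s(1)=0$. Moreover:
\begin{enumerate}
\item[(a)] $s(\eps)\to1/q$ as $\eps\to0$.
\item[(b)] If $q=0$, then $\ln(1/\eps)\le D_\star\,s(\eps)\le\ln(1/\eps)+\ln(1/\Qm)$.
\item[(c)] For $0<\eps<1$ we have $s(\eps)=\max_{z\ge0}\{U(z)-\eps z\}$, where $U=\lim_jU_j$, $U_0=0$, and
$$U_{j+1}(z)=\min\Big\{z,\ 1+\min_{x\in\cX}\sum_{y:Q_\star(y)>0}Q_\star(y)\,U_j\Big(z\,\frac{Q_x(y)}{Q_\star(y)}\Big)\Big\}.$$
\item[(d)] For the binary symmetric channel with $\cX=\{0,1\}$, $\star=0$, and crossover probability $0<p<1/2$,
$$s\Big(\Big(\frac p{1-p}\Big)^j\Big)=\frac j{1-2p},\qquad j=0,1,2,\ldots,$$
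and $s$ is linear between these points.
\end{enumerate}
\end{thm}

We turn to vanishing failure probability, the setting of \cite{TCC,CT}. Given $\R$ and $\{\rho_B\}$, call a sequence $\{d_B\}$ \emph{attainable} if there are codes with rate per unit cost $\R-o(1)$, sampling frequency $\rho_B$, delay $d_B(1+o(1))$, and failure probability $o(1)$.

\begin{thm}[Reliable communication]\label{reliable}
Let $A=2^{\beta B}$ with $\beta>0$, and let $\rho_BA/B\to\infty$. Let $\R>0$ be any rate for which \eqref{nstar} is feasible; this includes $\R=\C(\beta)$ when that supremum is attained.
\begin{enumerate}
\item[(a)] If $q>0$, then $\{d_B\}$ is attainable if and only if
$$d_B\ge\Big(n^*+\frac1{q\rho_B}\Big)(1-o(1)).$$
\item[(b)] If $q=0$, then $\{d_B\}$ is attainable if and only if $d_B\ge n^*(1-o(1))$ and $\rho_Bd_B\to\infty$.
\end{enumerate}
In particular, on every channel, $d_B=n^*$ is attainable if and only if $B\rho_B\to\infty$.
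\end{thm}

Thus the sufficient condition of \cite{CT} is also necessary, while the behavior at $\rho_B=r/B$ depends on the channel. On the binary symmetric channel $q=0$, and no constant $r$ allows reliable communication with linear delay. On the binary erasure channel with $\star=0$ and erasure probability $p<1$, we have $q=1-p$. Every $r>0$ then allows it, with extra delay $B/((1-p)r)$.

We can also fix the delay and ask for the best failure probability.

\begin{cor}[Optimal failure probability]\label{failure}
Let $A=2^{\beta B}$ with $\beta>0$, let $0<\R<\C(\beta)$, and let $d=\lfloor\delta B\rfloor$ with $\delta>\ell$. Let $\eps^*_B$ be the infimum of the achievable failure probabilities.
\begin{enumerate}
\item[(a)] If $\rho_B=r/B$ with $r>0$, then $\eps_B^*\to\inf\{\eps:s(\eps)\le r(\delta-\ell)\}$. This limit is zero if and only if $qr(\delta-\ell)\ge1$.
\item[(b)] If $q=0$, $\rho_B\to0$, and $B\rho_B\to\infty$, then
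$$\ln(1/\eps_B^*)=D_\star\,\rho_B\,(d-n^*)(1+o(1)).$$
\end{enumerate}
\end{cor}

\begin{rem}
Some condition on $\rho A$ is needed in Theorem~\ref{main}. Given its private randomness, a receiver that takes at most $j$ samples can declare at most $|\cY|^j$ different messages. Hence $\rho(A+d^*)=\Omega(B)$ for fixed $\eps$. If $\rho A=o(B)$, this forces $d^*=\Omega(B/\rho)$, and \eqref{law} fails as soon as $\rho\to0$.
\end{rem}

\begin{rem}
Theorem~\ref{main} gives the first order delay for all $\rho$ in its range, and the second order term for $\rho=o(1/\sqrt B)$. It does not give the second order term for $\rho=\Omega(1/\sqrt B)$, where channel dispersion also contributes. Nor do we determine the error exponent at constant $\rho$.
\end{rem}

\section{Analysis}\label{analysis}

Fix $\bar\beta$, $\R$, and $\bar\eps$ as in Theorem~\ref{main}. The letter $c$ denotes positive constants that depend only on these, on $Q$, and on $k$, and that may change from line to line. The \emph{composition} of a word is its vector of symbol counts. We use two standard facts.

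\begin{fact}[{\cite[Chapter 2]{CK}}]\label{types}
Words in $\cX^j$ have at most $(j+1)^{|\cX|}$ different compositions. If $\mu$ is one of them, a word drawn i.i.d.\ from $\mu/j$ has composition $\mu$ with probability at least $(j+1)^{-|\cX|}$.
\end{fact}

\begin{fact}[\cite{H}]\label{hoeff}
A sum of independent random variables that lie in intervals of lengths $r_i$ deviates from its mean by $w$ or more with probability at most $2\exp(-2w^2/\sum_ir_i^2)$.
\end{fact}

\subsection{Three lemmas}

For a wake-up test with queries $x_i$ and answers $Y_i$, let $Z_j=\prod_{i\le j}Q_{x_i}(Y_i)/Q_\star(Y_i)$. Summing over the histories at which the test stops gives
\begin{equation}\label{lr}
\pr_1(T<\infty)\ge\ex_0[Z_T;\,T<\infty].
\end{equation}
Equality holds if the test never stops after an answer that is impossible under $H_0$.

Fix $x_0\in\cX$ with $Q_{x_0}\ne Q_\star$, and $b\in(0,1)$ with $\sum_y\sqrt{Q_{x_0}(y)Q_\star(y)}\le b$. Wald's one-sided test with threshold $\eta<1$ always queries $x_0$ and stops at $T^\eta=\min\{j:Z_j\le\eta\}$. By the equality case of \eqref{lr}, and by Markov's inequality for $\sqrt{Z_j}$,
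\begin{equation}\label{wald}
\pr_1(T^\eta<\infty)\le\eta,\qquad\pr_0(T^\eta>j)\le b^j/\sqrt\eta,\qquad\text{and so}\quad\ex_0T^\eta\le c\ln(e/\eta).
\end{equation}

\begin{lem}\label{tests}
\begin{enumerate}
\item[(a)] The function $s$ is convex and nonincreasing, $s(1)=0$, and $1-\eps\le s(\eps)\le c\ln(e/\eps)$.
\item[(b)] For $\eps\le\bar\eps$ and $0\le\theta\le(1-\bar\eps)/2$,
$$s((1-\theta)\eps)\le(1+c\theta)s(\eps),\qquad s((1+\theta)\eps)\ge(1-c\theta)s(\eps).$$
\item[(c)] For any test $T$, any integer $N\ge1$, and any $0<\eta\le1/e$, there is a test $T'$ with
\begin{gather*}
\pr_1(T'<\infty)\le\pr_1(T<N)+\eta,\qquad\pr_0(T'>2N)\le b^N/\sqrt\eta,\\
\ex_0T'\le\Big(1+\frac{c\ln(1/\eta)}N\Big)\ex_0\min(T,N).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) Convexity follows by choosing at random between two tests. The event $\{T=0\}$ has the same probability under both hypotheses, which gives the lower bound. The upper bound follows from \eqref{wald}.

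(b) Run one test and, if it stops, run a fresh second test. The miss probabilities multiply, and the expected lengths at most add. With convexity this gives, for any $\eps'\le1$,
$$s((1-\theta)\eps')\le s(\eps')+s(1-\theta)\le s(\eps')+2\theta s(1/2).$$
Take $\eps'=\eps$ and $\eps'=(1+\theta)\eps$. Then use monotonicity and $s(\eps)\ge1-\bar\eps$.

(c) Run $T$. If it makes an $N$th query, abandon it after that query and start Wald's test afresh. The claims follow from \eqref{wald} and $\pr_0(T\ge N)\le\ex_0\min(T,N)/N$.
\end{IEEEproof}

The second lemma shows that \eqref{nstar} is stable. For singular channels, its statements about $J$ are to be ignored. Since $\R<\C(\bar\beta)$, there are $\xi\in(0,1)$ and a vector $\mu_0$ with
$$k(\mu_0)\le1/\R-\xi,\quad I(\mu_0)\ge1+\xi,\quad J(\mu_0)\ge1+\bar\beta+\xi,\quad\min_x\mu_0(x)\ge\xi .$$
To see this, take a vector that is feasible for a rate above $\R$ with $B=1$ and $\log A=\bar\beta$, and enlarge it slightly. In particular,
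$$B/\log|\cY|\le n^*\le|\mu_0|B .$$
Set $\kappa=|\mu_0|/\xi+|\cX|$.

\begin{lem}\label{stable}
\begin{enumerate}
\item[(a)] If $w\ge0$, $k(\mu)\le B/\R$, $I(\mu)\ge B-w$, and $J(\mu)\ge B+\log A-w$, then $|\mu|\ge n^*-\kappa w$.
\item[(b)] If $1\le w\le\xi B$, there is an integer vector $\mu$ with $|\mu|\le n^*+\kappa w$, $\min_x\mu(x)\ge w$, and
$$k(\mu)\le B/\R-w+\sum_xk(x),\qquad I(\mu)\ge B+w,\qquad J(\mu)\ge B+\log A+w .$$
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) Let $\alpha=w/(w+\xi B)$, so that $(1-\alpha)w=\alpha\xi B$. By concavity, $(1-\alpha)\mu+\alpha B\mu_0$ is feasible in \eqref{nstar}. Hence $n^*\le|\mu|+w|\mu_0|/\xi$.

(b) Let $\mu^*$ attain \eqref{nstar} and let $\alpha=w/(\xi B)$. Round each coordinate of $(1-\alpha)\mu^*+\alpha B\mu_0$ up to an integer. The claims follow from concavity and monotonicity.
\end{IEEEproof}

For a word $u\in\cX^j$ of composition $\mu$, let $P=\mu/j$ and $PQ=\sum_xP(x)Q_x$. Define
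$$\imath(u;y)=\sum_{i=1}^j\log\frac{Q_{u_i}(y_i)}{PQ(y_i)},\qquad\jmath(u;y)=\sum_{i=1}^j\log\frac{Q_{u_i}(y_i)}{Q_\star(y_i)} .$$
Both are set to $-\infty$ if $u$ cannot produce $y$, and to $0$ if $j=0$. On a singular channel, $\jmath$ may equal $+\infty$.

\begin{lem}\label{conc}
Let $Y$ be the output for input $u\in\cX^j$, $j\ge1$. Then $\pr(|\imath(u;Y)-I(\mu)|\ge w)\le2e^{-w^2/(cj)}$. If the channel is nonsingular, the same bound holds for $\jmath(u;Y)-J(\mu)$.
\end{lem}

\begin{IEEEproof}
The means are $I(\mu)$ and $J(\mu)$. A term of $\imath$ with $u_i=x$ lies in $[\log\Qm,\log(1/P(x))]$, and $\sum_xP(x)\log^2(P(x)\Qm)$ is bounded uniformly in $P$. A term of $\jmath$ lies in $[\log\Qm,\log(1/\Qm)]$. Apply Fact~\ref{hoeff}.
\end{IEEEproof}

\subsection{The main estimate}

Theorem~\ref{main} follows from a bound with a free parameter $\theta$.

\begin{prop}\label{master}
There are constants $c_0,c_1,c>0$ such that the following holds for all large $B$. Suppose that $A\le2^{\bar\beta B}$ and
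$$2^{-c_0B}\le\eps\le\bar\eps,\qquad\frac1B\le\theta\le\frac{1-\bar\eps}2,\qquad\rho A\ge\frac{c_1B}{\eps^2\theta^4}.$$
Let $\eta=\theta\eps/10$, $\Lambda=\ln(1/\eta)$, and $N=\lceil\sqrt{B\Lambda}\,\rceil$. Then
$$\Big|d^*-n^*-\frac{s(\eps)}\rho\Big|\le c\Big(N+\Big(\theta+\frac NB\Big)\frac{s(\eps)}\rho\Big).$$
\end{prop}

We first fix the constants, with $c_0\le1/2$. For large $B$,
$$1\le\Lambda\le c_0B,\qquad\sqrt B\le N\le\sqrt{c_0}\,B+1,\qquad\Lambda\le\sqrt{c_0}\,N,\qquad\Lambda/N\le N/B .$$
Let $w=c_2N$. Choose $c_2$ so large, independently of $c_0$, that for large $B$:
\begin{enumerate}
\item[(P1)] $(2N+1)\sum_xk(x)\le w$ and $(1-\Qm)^w\le\eta/2$;
\item[(P2)] for words of length at most $(|\mu_0|+\kappa\xi)B$, a deviation of $w/2$ in Lemma~\ref{conc} has probability at most $\eta/2$;
\item[(P3)] $B^{|\cX|+2}\,(|\cY|/\Qm)^N\,2^{-w/2}\le\eta$.
\end{enumerate}
This is possible because $N^2\ge B\Lambda$, $N\ge\Lambda$, and $N\ge\sqrt B$. Next choose $c_0$ so small that $w\le\xi B$ and $b^N/\sqrt\eta\le b^{N/2}$. Note also that $2^{-B}\le\eta$. The constant $c_1$ is chosen last.

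\begin{IEEEproof}[Achievability of Proposition~\ref{master}]

\emph{The test.} Take a wake-up test with miss probability at most $(1-\theta)\eps$ and $\ex_0T\le(1+\theta)s((1-\theta)\eps)$. Let $T'$ be the test obtained from it by Lemma~\ref{tests}(c). We say that $T'$ \emph{passes} if $T'>2N$; this is decided after at most $2N$ queries. Then
\begin{equation}\label{pass}
\pr_1(\text{no pass})\le(1-\theta)\eps+\eta,\qquad\pr_0(\text{pass})\le b^{N/2}.
\end{equation}
Set $\bar s=\ex_0T'+1/B$. By Lemma~\ref{tests},
\begin{equation}\label{sbar}
\bar s\le\big(1+c(\theta+N/B)\big)s(\eps).
\end{equation}

\emph{The transmitter.} Every codeword begins with the same preamble. It consists of $2N$ blocks, each listing the symbols of $\cX$ in a fixed order. The preamble is followed by a \emph{body} $u(m)$, whose composition $\mu$ is given by Lemma~\ref{stable}(b). The bodies are specified below. By (P1) the cost is at most $B/\R$, and the length is
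$$n=2N|\cX|+|\mu|\le n^*+cN\le cB .$$
Let
$$L=N+\lceil(1+\theta)\bar s/\rho\rceil .$$
A \emph{slot} is a time $v\in\{1,\ldots,A\}$ with $v\equiv A\pmod L$. The start time $\sigma$ is the first slot that is at least $\nu$, so $\sigma\le\min(A,\nu+L-1)$.

\emph{The receiver.} For each slot $v$, the receiver runs the following procedure as if a codeword started at $v$. It carries out $T'$, making its $i$th query by sampling the position of the required symbol in the $i$th preamble block. If the test passes, it samples all the body positions and obtains a word $y$. It \emph{accepts} each message $m'$ with
\begin{equation}\label{accept}
\imath(u(m');y)\ge B+w/2\quad\text{and}\quad\jmath(u(m');y)\ge B+\log A+w/2 .
\end{equation}
If some message is accepted, the receiver stops at time $v+n-1$ and declares the smallest one.

The procedures use independent randomness. They run concurrently when they overlap, and the receiver samples a position if any of them requests it. If no message is ever accepted, the receiver guesses at time $A+n-1$.

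\emph{The bodies.} Suppose that $m$ is sent. For $0\le h<n$, consider the outputs at the body positions of a codeword starting at time $\sigma-h$. Let $e_m$ be the sum over $h$ of the probability that they satisfy the first inequality in \eqref{accept} for some $m'\ne m$. This quantity does not depend on $\sigma$.

Draw $2M$ bodies independently and uniformly among the words of composition $\mu$. For a fixed $y$ and a word $\bar U$ drawn i.i.d.\ from $\mu/|\mu|$, we have $\ex\,2^{\imath(\bar U;y)}\le1$. The body $u(m')$ is independent of the outputs produced by $m$. So Markov's inequality, Fact~\ref{types}, and (P3) give
$$\ex\,e_m\le n\cdot2M\,(n+1)^{|\cX|}\,2^{-B-w/2}\le\eta/2 .$$
Hence, for some realization, at least $M$ of the bodies have $e_m\le\eta$. We keep $M$ of these. Discarding the others can only decrease $e_m$.

\emph{Decoding errors.} Let $m$ be sent, and consider four events.
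\begin{enumerate}
\item[$E_1$:] The test of slot $\sigma$ does not pass. By \eqref{pass}, this has probability at most $(1-\theta)\eps+\eta$.
\item[$E_2$:] The output of the true body fails \eqref{accept} for $m$. This has probability at most $\eta$. For a nonsingular channel, use Lemma~\ref{stable}(b) and (P2) twice. For a singular channel, use (P2) for $\imath$. The body contains at least $w$ copies of a symbol that can produce an output impossible under noise, so by (P1), $\jmath=+\infty$ except with probability $\eta/2$.
\item[$E_3$:] A slot $v\le\sigma-n$ accepts a message. Such slots see only noise, under which $\ex\,2^{\jmath}\le1$. So this has probability at most $AM\,2^{-B-\log A-w/2}\le\eta$.
\item[$E_4$:] A slot $v$ with $\sigma-n<v\le\sigma$ accepts some $m'\ne m$. This has probability at most $e_m\le\eta$.
\end{enumerate}
If none of these events occurs, the receiver declares $m$ at a time $S_\tau\in[\sigma,\sigma+n-1]$. In particular, $S_\tau-\nu\le L+n-1$.

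\emph{Number of samples.} Condition on $\nu$. For a slot $v\le\sigma-n$, let $W_v$ be the number of samples that its procedure requests when run to completion. Let $W$ be the sum of these variables. The remaining slots request at most $2n$ distinct positions up to time $\sigma+n-1$. So outside $E_1,\ldots,E_4$ we have $\tau\le W+2n$ and $S_\tau\ge\sigma$.

Always $W_v\le n$, and $W_v\le2N$ unless the test passes. By \eqref{pass}, $n^2\pr_0(\text{pass})\le1/B$ for large $B$. Therefore
$$\ex W_v\le\bar s,\qquad\ex W_v^2\le2N\bar s+1/B\le3N\bar s .$$
The sum $W$ has at most $\sigma/L$ terms. The variables $W_v$ and $W_{v'}$ are independent when $|v-v'|\ge n$. For each $v$, this leaves at most $2n/L+1\le3n/N$ values of $v'$. Since $\bar s/L\le\rho/(1+\theta)$, we get
$$\ex W\le(1-\theta/2)\rho\sigma,\qquad\operatorname{Var}W\le\frac\sigma L\cdot\frac{3n}N\cdot3N\bar s\le9n\rho\sigma .$$
Except with probability $\eta$ we have $\nu>\eta A$, and then $\rho\sigma\ge c_1B/(10\eps\theta^3)$. For $c_1$ large enough, this implies $2n\le\theta\rho\sigma/4$, and Chebyshev's inequality gives
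$$\pr(W+2n>\rho\sigma)\le\frac{144\,n}{\theta^2\rho\sigma}\le\frac{1440\,n}{c_1B}\,\theta\eps\le\eta .$$

The total failure probability is at most $(1-\theta)\eps+6\eta\le\eps$. Hence $d^*\le L+n$, and the upper bound follows from \eqref{sbar}.
\end{IEEEproof}

\begin{IEEEproof}[Converse of Proposition~\ref{master}]
Take a code with delay $d=d^*$, and let the message be uniform. By the achievability part and Lemma~\ref{tests}(a),
\begin{equation}\label{apriori}
d\le c\,(B+s(\eps)/\rho)\le cB/\rho .
\end{equation}
Hence $d/A\le\theta$ if $c_1$ is large enough. For convenience, continue the output process with noise beyond time $A+n-1$.

\emph{Step 1: a hard budget.} When the receiver succeeds, $\tau\le\rho S_\tau\le\rho(A+d)$. Modify it so that it halts with no message rather than take more than $\rho(A+d)$ samples. This does not change the success event.

Let $w'=w+\log d$. Let $n'$ be the largest integer in $[0,d]$ that is smaller than $n^*-\kappa w'$, and let $n'=0$ if there is none. Put $L=d-n'$. For an arrival time $t$, call $[t,t+L)$ the \emph{early window} and $[t+L,t+d)$ the \emph{late window}. Let $T_t$ be the number of samples taken in the early window. Each sample lies in at most $L$ early windows, so
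\begin{equation}\label{budget}
\frac1A\sum_{t=1}^A\ex_\star T_t\le\frac{L\rho(A+d)}A\le(1+\theta)\rho L .
\end{equation}

\emph{Step 2: the late window does not suffice.} Let
$$G_{m,t}=\{\hat m=m,\ \ t\le S_\tau<t+d,\ \ T_t<N\}.$$
We claim that
\begin{equation}\label{claim}
\frac1{MA}\sum_{m,t}\pr_{m,t}(G_{m,t})\le3\eta .
\end{equation}

Fix $(m,t)$. The input during the late window has the form $\star^h\,u\,\star^{h'}$, where $u$ is the part of the codeword that falls in this window. We take $h=0$ if $u$ is empty. The composition $\mu$ of $u$ satisfies $|\mu|\le n'$ and $k(\mu)\le B/\R$. By Lemma~\ref{stable}(a) with $w'$ in place of $w$, at least one of the following holds:
\begin{enumerate}
\item[(I)] $I(\mu)<B-w$;
\item[(II)] the channel is nonsingular and $J(\mu)<B+\log A-\log d-w$.
\end{enumerate}
(If $n'=0$, then $\mu=0$, and (I) holds because $w<B$.) Let $Y_u$ denote the outputs at the positions of $u$.

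Consider the record that consists of the receiver's randomness, all outputs before time $t$, the samples taken in the early window, and all outputs in the late window. It determines whether $G_{m,t}$ occurs. Under each of the laws compared below, the outputs are independent across time and the receiver follows the same rule. The likelihood ratio of a record is therefore the product of the likelihood ratios of the outputs that it contains. On $G_{m,t}$, fewer than $N$ of these outputs lie in the early window.

In case (I), let $\tilde\pr_{t,h,\mu}$ be the law under which the outputs are uniform on $\cY$ in the early window, have law $PQ$ with $P=\mu/|\mu|$ at the positions of $u$, and are noise elsewhere. By (P2), $\imath(u;Y_u)\le B-w/2$ except with $\pr_{m,t}$-probability $\eta$. Each early sample has likelihood ratio at most $|\cY|$. Hence
$$\pr_{m,t}(G_{m,t})\le\eta+|\cY|^N\,2^{B-w/2}\,\tilde\pr_{t,h,\mu}(\hat m=m).$$
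For fixed $(t,h,\mu)$, the probabilities $\tilde\pr_{t,h,\mu}(\hat m=m)$ sum over $m$ to at most one. There are at most $(n'+1)^{|\cX|+1}\le B^{|\cX|+2}$ pairs $(h,\mu)$. So by (P3), the second terms contribute at most $\eta$ to the left side of \eqref{claim}.

In case (II), we compare with $\pr_\star$. By (P2), $\jmath(u;Y_u)\le B+\log A-\log d-w/2$ except with probability $\eta$. Each early sample has likelihood ratio at most $1/\Qm$. Hence
$$\pr_{m,t}(G_{m,t})\le\eta+\Qm^{-N}\,\frac{MA}d\,2^{-w/2}\,\pr_\star(G_{m,t}).$$
Any outcome $(\hat m,S_\tau)$ is compatible with at most $d$ of the events $G_{m,t}$, so $\sum_{m,t}\pr_\star(G_{m,t})\le d$. By (P3), the second terms again contribute at most $\eta$. The first terms contribute at most $\eta$ over the two cases together. This proves \eqref{claim}.

The outputs before time $\nu$ are independent of the message. So the receiver declares the right message before $\nu$ with probability at most $1/M\le\eta$. Together with \eqref{claim} and the bound $\eps$ on the failure probability, this gives
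\begin{equation}\label{awake}
\frac1{MA}\sum_{m,t}\pr_{m,t}(T_t<N)\le\eps+4\eta .
\end{equation}

\emph{Step 3: the early window is a wake-up test.} Define a test as follows. It privately draws $(m,t)$ uniformly, and simulates the receiver on noise before time $t$. It then continues the simulation through the early window.

When the receiver samples a position at which message $m$, arriving at time $t$, would place a codeword symbol $x$, the test queries $x$ and hands over the answer. When the receiver samples a position outside the codeword, the test makes an arbitrary query, discards the answer, and hands over a private sample from $Q_\star$. The test stops when the receiver halts or wants to sample beyond the early window.

The length of this test is $T=T_t$. The simulated receiver follows $\pr_\star$ under $H_0$, and $\pr_{m,t}$ under $H_1$. By \eqref{budget} and \eqref{awake},
$$\ex_0T\le(1+\theta)\rho L,\qquad\pr_1(T<N)\le\eps+4\eta .$$
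Apply Lemma~\ref{tests}(c). Since $\eps+5\eta\le(1+\theta)\eps<1$, we obtain
$$0<s((1+\theta)\eps)\le(1+cN/B)(1+\theta)\rho L .$$
Hence $L>0$, and by Lemma~\ref{tests}(b),
$$L\ge\big(1-c(\theta+N/B)\big)s(\eps)/\rho .$$

As $L>0$, we have $n'<d$, and so $n'\ge n^*-\kappa(w+\log d)-1$. By \eqref{apriori}, $\log d\le\log(cB)+2s(\eps)/(\rho B)$. The lower bound follows from $d=n'+L$.
\end{IEEEproof}

\subsection{Proofs of the stated results}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
For (a), take $\bar\eps=\eps$ and fix a small $\theta>0$. Proposition~\ref{master} applies for large $B$, with $N=O(\sqrt B)$. Thus
$$|d^*-n^*-s(\eps)/\rho|\le O(\sqrt B)+(c\theta+o(1))\,s(\eps)/\rho .$$
Since $n^*=\Theta(B)$ and $\theta$ is arbitrary, both claims follow. For (b), take $\theta=1/B$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{sthm}]
By Lemma~\ref{tests}(a), $s$ is convex, positive on $(0,1)$, and zero at $1$. Hence it is strictly decreasing. In the lower bounds below, $T$ is any test with miss probability at most $\eps$ and $\ex_0T<\infty$.

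(a) If $q>0$, query a symbol that attains $q$ until an answer appears that this symbol cannot produce. This test never misses, and $\ex_0T=1/q$. Hence $s(\eps)\le1/q$.

Conversely, under $H_0$ each query makes $Z$ vanish with conditional probability at most $q$. So $\pr_0(Z_T=0)\le q\,\ex_0T$. Each nonzero factor of $Z$ is at least $\Qm$, so \eqref{lr} gives $\pr_0(T\le j,\,Z_T>0)\le\eps\Qm^{-j}$. With Markov's inequality for $\{T>j\}$, we obtain
$$1\le(q+1/j)\,\ex_0T+\eps\Qm^{-j}.$$
Let $\eps\to0$, and then $j\to\infty$.

(b) If $q=0$, the increments of $\ln Z_j$ are bounded under $H_0$. By optional stopping, $\ex_0[-\ln Z_T]\le D_\star\ex_0T$. Then \eqref{lr} and Jensen's inequality give $\eps\ge\exp(-D_\star\ex_0T)$.

For the upper bound, use Wald's test with threshold $\eps$ and a symbol $x_0$ that attains $D_\star$. It stops with $Z_T\ge\eps\Qm$, so $D_\star\ex_0T=\ex_0[-\ln Z_T]\le\ln(1/(\eps\Qm))$.

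(c) A test can be made to continue forever after an answer that is impossible under $H_0$, at no cost in $\ex_0T$. Hence the infimum over tests of $\ex_0\min(T,j)+z\,\pr_1(T<j)$ equals the infimum of
$$\ex_0\min(T,j)+z\,\ex_0[Z_T;\,T<j].$$
In the latter problem, stopping at once costs $z$. A query costs $1$ and multiplies $z$ by a likelihood ratio. By induction on $j$, the infimum is $U_j(z)$.

Now let
$$V(z)=\inf_T\{\ex_0T+z\,\pr_1(T<\infty)\}=\inf_{0<\eps\le1}\{s(\eps)+z\eps\}.$$
Clearly $U_j\le V$. By Lemma~\ref{tests}(c), $V(z)\le(1+c\ln(1/\eta)/j)\,U_j(z)+z\eta$ for every $\eta\le1/e$. Hence $U_j\to V$. Finally, $s(\eps)\ge V(z)-\eps z$ for all $z\ge0$, with equality when $-z$ is a subgradient of $s$ at $\eps$.

(d) Let $\lambda=p/(1-p)$. Then $Z_j=\lambda^{K_j}$, where $K_j$ is the number of zeros minus the number of ones among the answers to the query $1$. Optional stopping gives $\ex_0K_T\le(1-2p)\,\ex_0T$. Let $g$ be the piecewise linear interpolation of $j\mapsto\lambda^j$ over the integers. It is convex and decreasing, so by \eqref{lr},
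$$\eps\ge\ex_0\,g(K_T)\ge g\big((1-2p)\,\ex_0T\big).$$
Equality holds for the test that queries $1$ until $K$ reaches a given level $j\ge0$. It also holds for mixtures of two such tests with consecutive levels.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{reliable}]
First, $\ell(\beta,\R')$ increases to $\ell(\beta,\R)$ as $\R'\uparrow\R$. Indeed, for $B=1$ the minimizers of \eqref{nstar} at the rates $\R'$ are bounded, and every limit point is feasible at rate $\R$.

For fixed $\R'<\R$ and $\eps\in(0,1)$, Theorem~\ref{main}(a) gives
$$d^*(B,A,\R',\rho_B,\eps)=\big(\ell(\beta,\R')B+s(\eps)/\rho_B\big)(1+o(1)).$$
If $\{d_B\}$ is attainable, then $d_B(1+o(1))$ is at least this quantity for every such $(\R',\eps)$. Conversely, if this holds for every $(\R',\eps)$, then letting $\R'\uparrow\R$ and $\eps\downarrow0$ slowly with $B$ shows that $\{d_B\}$ is attainable.

Since $s(\eps)\uparrow1/q$, it follows that $\{d_B\}$ is attainable if and only if
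$$\liminf_{B\to\infty}\frac{d_B}{n^*+a/\rho_B}\ge1\qquad\text{for every }0\le a<1/q .$$
This is condition (a) if $q>0$, and condition (b) if $q=0$. The last claim follows because $n^*=\Theta(B)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{failure}]
(a) For fixed $\eps$, Theorem~\ref{main}(a) gives $d^*/B\to\ell+s(\eps)/r$. So for large $B$, failure probability $\eps$ is achievable if $s(\eps)<r(\delta-\ell)$, and it is not if $s(\eps)>r(\delta-\ell)$. The claim follows from the strict monotonicity of $s$ and Theorem~\ref{sthm}(a).

(b) Fix $\zeta\in(0,1)$ and let $\ln(1/\eps_\pm)=(1\pm\zeta)D_\star\rho_B(d-n^*)$. Then $\eps_\pm\to0$ and $\eps_\pm=2^{-o(B)}$, so Theorem~\ref{main}(b) applies with relative error $o(1)$. By Theorem~\ref{sthm}(b), the minimum delay at $\eps_\pm$ is
$$\big(n^*+(1\pm\zeta)(d-n^*)\big)(1+o(1)).$$
For large $B$, this exceeds $d$ at $\eps_+$ and is below $d$ at $\eps_-$. Hence $\eps_+\le\eps_B^*\le\eps_-$. Let $\zeta\to0$.
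\end{IEEEproof}

\end{document}
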